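# Combinatorial invariance of the polynomials attached to involutions in Weyl groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $y\le w$ be involutions in a Weyl group. The Hecke module based on involutions gives rise to a polynomial $P^\sigma_{y,w}$, introduced by Lusztig and Vogan. We show that $P^\sigma_{y,w}$ is determined by the abstract Bruhat interval $[y,w]$ together with its involution $x\mapsto x^{-1}$. The same holds for twisted involutions, and hence for the canonical bases of Lusztig's modules attached to extended Weyl groups.

## Introduction and statement of results

**0.1.** Let $W$ be a Weyl group with length function $x\mapsto|x|$ and Bruhat order $\le$. Let $*$ be an automorphism of $W$ of order $\le2$ induced by an automorphism of the Dynkin diagram. We set $\iota(x)=(x^{-1})^*$. The fixed points of $\iota$ are the twisted involutions; we call them simply *fixed* elements.

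Lusztig and Vogan [LV] (see also [L1]) constructed a Hecke module with a basis indexed by the fixed elements, and a canonical basis of this module. Its coefficients are polynomials $P^\sigma_{y,w}\in\mathbf Z[q]$. The Kazhdan–Lusztig polynomial $P_{y,w}$ is the graded dimension of an intersection cohomology stalk, and $P^\sigma_{y,w}$ is the graded trace of the involution induced by $\iota$ on that stalk. Such traces enter the computation of the unitary dual of a complex reductive group [ALTV].

**0.2.** Lusztig and Dyer conjectured that $P_{y,w}$ depends only on the poset $[y,w]$. This was proved for intervals starting at $1$ in [BCM], and in general in the recent preprint [O]. An analogue for the Kazhdan–Lusztig–Vogan polynomials of fixed point free involutions, for intervals starting at the closed orbit, was proved in [AH]. Our main result says that the poset with its involution determines the action of $\iota$ on the stalk as well.

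**Theorem 0.3.** *Let $(W,*)$ and $(W',*')$ be as in 0.1. Let $y\le w$ and $y'\le w'$ be fixed elements of $W$ and $W'$. Assume that there is a poset isomorphism $\phi:[y,w]\to[y',w']$ such that $\phi\iota=\iota'\phi$. Then $P^\sigma_{y,w}=P^\sigma_{y',w'}$.*

The involution cannot be omitted. In type $A_3$ the interval $[2143,4231]$ has $P^\sigma=1+q$ if $*=1$, and $P^\sigma=1-q$ if $*\neq1$.

**0.4.** In [L2] Lusztig defined a module $\mathbf M_m$ based on twisted involutions in an extended Weyl group, with a canonical basis $\{\hat{\mathbf a}_{w,\lambda}\}$. We use his notation in this subsection. By [L2, 6.1], $\mathbf M_m$ is the direct sum of the Lusztig–Vogan modules $\mathbf M_{z,\lambda}$ of the pairs $(W_\lambda,\iota_z)$. By [L2, 7.2, 7.3], the bar operator fixes the generator $\mathbf a_{z,\lambda}$ and is compatible with the Hecke action, so it restricts to the bar operator of [LV]. Thus
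$$\hat{\mathbf a}_{zu,\lambda}=\sum_{u'}v^{|u'|_\lambda-|u|_\lambda}P^\sigma_{u',u}(v^2)\,\mathbf a_{zu',\lambda}.$$

**Corollary 0.5.** *The coefficient of $\mathbf a_{zu',\lambda}$ in $\hat{\mathbf a}_{zu,\lambda}$ depends only on the poset $[u',u]\subset W_\lambda$ with its involution $x\mapsto\iota_z(x^{-1})$.*

**0.6.** We start from the method of [O], which filters the stalks of a Braden–MacPherson sheaf of $W'$ by a reflection order of $W$. The results of §3 are due to [O] and build on work of Dyer; we include proofs.

That method computes dimensions. It does not compute the trace of $\iota$, which exchanges left and right labels and does not preserve the filtration. We use coarser filtrations that are stable under $\iota$. Their subquotients live on cosets of parabolic subgroups (§4); this is an algebraic analogue of hyperbolic localization [B]. By cutting an interval from both ends we reduce to a short list of cosets (§5, §6). The traces on these cosets involve signs, and §2 shows that these signs are combinatorial. The theorem is proved in §7.

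Sections 2 and 6 use the classification of root systems. We make no claim for infinite or noncrystallographic Coxeter groups.

## 1. Edges and planes

**1.1.** Let $V$ be the real span of the root system $\Phi\supset\Phi^+$, with an inner product invariant under $W$ and $*$. Let $\rho$ be the half sum of $\Phi^+$. A root $\beta\in\Phi^+$ is *outgoing* at $x\in W$ if $x^{-1}\beta\in\Phi^+$. We then have an *edge* $e:x\to s_\beta x$ with label $\beta_e=\beta$.

Let $U\subset V$ be a subspace spanned by roots and let $W_U$ be the Weyl group of $\Phi\cap U$. If $x_1$ is the shortest element of a coset $W_Ux_1$, then $u\mapsto ux_1$ is an isomorphism of labelled directed graphs from $W_U$ to this coset [D1, 1.4]. This gives an order $\le_U$, intervals $[x,z]_U\subset[x,z]$ and a length $|x|_U$ on each coset. The *$U$-length* of an edge or an interval is the difference of the lengths of its ends. A *$U$-cover* is an edge of $U$-length $1$.

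A *plane* is a subspace spanned by two independent roots. A *dihedral interval* is an interval $[x,z]_P$ of $P$-length $\ge2$, where $P$ is a plane. It is a *diamond* if its $P$-length is $2$.

**1.2.** The outgoing roots at $x$ that lie in a plane $P$ are consecutive in angular order, and the corresponding edges have $P$-lengths $1,3,5,\dots,5,3,1$. Let $e:x\to x'$ be one of these edges, of $P$-length $2k+1$. Inspection of a dihedral group gives (a) and (b).

(a) *The edges from $x$ in $P$ that are shorter than $e$ form $k$ pairs, each consisting of two edges of equal $P$-length. The two labels of a pair lie on opposite sides of $\mathbf R\beta_e$. The remaining outgoing roots $\ne\beta_e$ at $x$ in $P$, and the outgoing roots at $x'$ in $P$, all lie on one side.*

(b) *Let $c\ge_Px'$. On each side of $\mathbf R\beta_e$, the interval $[x,c]_P$ has exactly $k$ more edges from $x$ than from $x'$.*

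We call the pairs in (a), for all $P\ni\beta_e$, the *pairs of $e$*. Counting inversions plane by plane, we obtain:

(c) *If $\beta_e\in U$, the number of pairs of $e$ that lie in $U$ is $(|x'|_U-|x|_U-1)/2$.*

We write $k(e)$ for this number when $U=V$.

**1.3.** We fix $\phi$ as in 0.3 and use it to identify $I=[y,w]$ with $[y',w']$. By [D1, 3.3], $\phi$ preserves edges. So an edge $e$ of $I$ has a label $\beta_e\in V$ and a label $\alpha_e\in V'$. We show:

(a) *The dihedral intervals in $I$ are the same for $W$ and for $W'$.*

The labels of a $4$-cycle span a plane, because $s_\beta s_\gamma-1$ has image $\mathbf R\beta+\mathbf R\gamma$. The graph of a dihedral interval is complete bipartite, so any two of its $4$-cycles are connected by changing one vertex at a time. Hence a dihedral interval for $W$ is contained in one for $W'$ with the same ends. By symmetry they coincide. This proves (a).

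If $[x,c]_P=[x,c]_{P'}$ is a dihedral interval in $I$, we say that $P$ and $P'$ *correspond at $x$*. All dihedral intervals with bottom $x$ and plane $P$ contain the same two $P$-covers from $x$. Therefore an edge $e$ of $I$ starting at a vertex $\ge_Px$ has $\beta_e\in P$ if and only if $\alpha_e\in P'$. By (a), the pairs of an edge are the same for $W$ and $W'$.

Let $A$ be the symmetric algebra of $V'$, with $V'$ in degree $1$. For $\lambda\in V$ orthogonal to $\beta_e$ we set
$$f_e^\lambda=\prod\alpha_g\in A,$$
where $g$ runs over the edges that belong to a pair of $e$ and satisfy $(\lambda,\beta_g)>0$.

**1.4.** For $x\in I$ we define $\theta_x:V\to V$ by $\theta_x(v)=(x^{-1}v)^*$, and $\theta'_x:V'\to V'$ in the same way. Then $\theta_{\iota x}\theta_x=1$. For $e:x\to x'$ we have $\beta_{\iota e}=\theta_x\beta_e=-\theta_{x'}\beta_e$ and $\theta_x\equiv\theta_{x'}$ modulo $\beta_{\iota e}$. The same holds for $\theta'$ and $\alpha$.

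If $x$ is fixed, then $\theta_x$ is an involution. Let $\|x\|$ and $\|x\|'$ be the dimensions of the $(-1)$-eigenspaces of $\theta_x$ and $\theta'_x$. Up to a constant, the poset of fixed elements is graded by $(|x|+\|x\|)/2$, see [H, 4.8]. Hence

(a) *$\|x\|-\|z\|=\|x\|'-\|z\|'$ for fixed $x,z\in I$.*

## 2. Diamonds

**Proposition 2.1.** *Let $x\to a\to m$, $x\to b\to m$ be a diamond in $I$, with planes $P,P'$. Let $\lambda\perp P$. Then for some real $c>0$ we have*
$$f^\lambda_{xa}f^\lambda_{am}\equiv c\,f^\lambda_{xb}f^\lambda_{bm}\not\equiv0\pmod{P'A}.$$

The proof occupies 2.2–2.5.

**2.2.** No pair of an edge of the diamond lies in $P$ or $P'$, so both products are nonzero modulo $P'$. We group the pairs according to the three-dimensional space $J$ that they span with $P$, and we fix one $J$. By 1.2(c), the two paths have equally many pairs in $J$.

Two edges $g,g'$ with labels in $J-P$ are *linked* if
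$$\beta_g\equiv c\beta_{g'}\bmod P,\qquad\alpha_g\equiv c'\alpha_{g'}\bmod P',\qquad cc'>0.$$
This is an equivalence relation. The two members of a pair are linked, by 1.2(a). It is enough to match the pairs in $J$ of one path with those of the other so that matched pairs are linked.

A *row* is a plane $\ne P$ in $J$ containing $\beta_{xa}$. A *column* is a plane $\ne P$ in $J$ containing $\beta_{xb}$. By 1.2(a) and 1.3(a):

(a) *If $xa$ is a $Q$-cover for a row $Q$, then all other edges of $I$ in $Q$ that start at $x$ or $a$ are linked to the second $Q$-cover from $x$.*

The same holds for columns.

Suppose that $\Phi\cap J$ is reducible and that pairs occur in $J$. Then two opposite edges of the diamond are labelled by a root orthogonal to the other roots of $J$. By (a), the pairs of the two remaining edges are linked in the obvious bijection. So we may assume that $W_J$ has type $A_3$ or $B_3$.

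**2.3.** A row $Q$ is *wide* if it has four outgoing roots at $x$ and $xa$ has $Q$-length $3$. Wide columns are defined in the same way. In a row that is not wide, all edges of $I$ from $x$ other than $xa$ are linked: either 2.2(a) applies, or they form a pair of $xa$.

Let $g$ be an edge of $I$ from $a$ in a row $Q$. We attach to $g$ an edge of $I$ from $x$ to which it is linked. If $xa$ is a $Q$-cover, we take the second $Q$-cover. Otherwise $Q$ is wide, and we take the second edge of $Q$-length $3$; see 1.2(a). We treat edges from $b$ in the same way, using columns.

Thus every pair is linked to a set of two edges from $x$, with labels on opposite sides of $P$. We call this set its *shadow*. The pairs of $xa$ and $xb$ are their own shadows. The number of rows plus the number of columns met by a shadow is at least $3$. Two shadows are linked if they have an edge in common, or if they meet a common row or column that is not wide.

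In type $A_3$ there are two rows and two columns, and none is wide. So all shadows are linked.

**2.4.** In type $B_3$ we number the positive roots as follows.

| 1 | 2 | 3 | 4 | 5 | 6 | 7 | 8 | 9 |
|---|---|---|---|---|---|---|---|---|
| $\epsilon_1-\epsilon_2$ | $\epsilon_2-\epsilon_3$ | $\epsilon_3$ | $\epsilon_1-\epsilon_3$ | $\epsilon_2$ | $\epsilon_2+\epsilon_3$ | $\epsilon_1$ | $\epsilon_1+\epsilon_3$ | $\epsilon_1+\epsilon_2$ |

The planes, with their roots in angular order, are
$$142,\ 186,\ 298,\ 496,\ 2563,\ 1795,\ 4783,\ 13,\ 27,\ 39,\ 45,\ 58,\ 67.$$
There are three rows and three columns. Any two of the first seven planes have a root in common. We identify the coset with $W_J$, and we write $N$ for the set of positive roots of $J$ that are not outgoing at $x$. It meets each plane in an initial or terminal segment.

Assume first that no row or column is wide, and that two shadows are not linked. Then one of them lies in a single row and is a pair of $xa$, and the other lies in a single column and is a pair of $xb$. The common root of this row and column belongs to neither shadow. So both planes have four roots. As they are not wide, the common root is in $N$ and is at an end of both. Hence it is $3$.

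After exchanging $a$ and $b$ if necessary, we get $N=\{1,3\}$, $\beta_{xa}=5$ and $\beta_{xb}=7$. The pairs of $xa$ and $xb$ are $26$ and $48$. There are two choices of $m$, of lengths $8$ and $6$. For the first, $am$ has the single shadow $48$ and $bm$ has the single shadow $26$. This gives the required matching.

For the second, $am$ and $bm$ have no pairs in $J$, and we must link $26$ to $48$. We have $s_{\epsilon_1}\le_Jm$. The interval $[x,s_{\epsilon_1}]_J$ is the face poset of a square, and its edges from $x$ have labels $2,6,8,4$ in cyclic order. Denote their $W'$-labels by $\alpha_2,\alpha_6,\alpha_8,\alpha_4$.

Consider the coatom above the atoms $6$ and $8$, and the $W'$-label of its edge to the top. Apply 1.2(a) to two successive diamonds. Modulo $\mathbf R\alpha_6+\mathbf R\alpha_8$, this label is a positive multiple of $\alpha_2$, and also of $\alpha_4$. The same argument applies to the other three sides of the square. The four labels span a space containing $P'$ properly, so they satisfy only one linear relation. It therefore has the form
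$$c_2\alpha_2-c_6\alpha_6=c_4\alpha_4-c_8\alpha_8,\qquad c_i>0.$$
Modulo $P'$ the two sides are positive multiples of $\alpha_2$ and of $\alpha_4$. The roots $2$ and $4$ lie on the same side of $P=1795$. Hence the two pairs are linked.

**2.5.** Assume now that some row is wide and no column is wide. The pair of $xa$ in this row meets two columns. Let $\gamma$ be the label of the second edge of length $3$ in the row; it lies in the third column. A shadow not linked to that pair must lie in the third column, so it is a pair of $xb$. It contains $\gamma$, since the column is not wide.

Thus $\gamma$ is an interior root of the wide row, and an end of the three outgoing roots of the column. Recall also that $\beta_{xa}$ and $\beta_{xb}$ are the two ends of the set of outgoing roots in $P$. The list of planes then leaves only the first two lines of the table below. The case of a wide column and no wide row is symmetric.

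Finally, assume that both a row and a column are wide. Then two of the planes $2563$, $1795$, $4783$ avoid $N$, so $N$ is $\emptyset$, $\{1\}$ or $\{2\}$. Up to exchanging $a$ and $b$, this gives the remaining lines. The last four columns list the shadows.

| $N$ | $\beta_{xa},\beta_{xb}$ | $xa$ | $am$ | $xb$ | $bm$ |
|---|---|---|---|---|---|
| 1, 4 | 6, 9 | 23 | 58 | 28, 57 | – |
| 2, 4 | 9, 8 | 15 | 67 | 16, 37 | – |
| ∅ | 6, 7 | 23 | 14, 14 | 15, 34 | 28 |
| ∅ | 5, 8 | 23 | 46 | 16, 34 | – |
| 1 | 6, 7 | 23 | 48 | 34 | 28 |
| 1 | 5, 8 | 23 | 46 | 34 | 26 |
| 1 | 6, 8 | 23 | – | 34 | – |
| 1 | 5, 7 | 23 | – | 34 | – |
| 1 | 5, 7 | 23 | 46 | 34 | 28 |
| 2 | 9, 8 | 15, 46 | – | 16, 34 | – |

In each line the shadows are connected through common edges, so they are all linked. This proves 2.1.

## 3. Sheaves on $I$

In this section $\iota$ plays no role.

**3.1.** For $z\in I$ let $M=M(z)$ be the Braden–MacPherson sheaf of $W'$ with top $z$, restricted to $I$. It consists of graded free $A$-modules $M_x$ and maps $r_e:M_x\to M_{x'}/\alpha_eM_{x'}$ for the edges $e:x\to x'$. We have $M_z=A$, and $M_x=0$ unless $x\le z$. A *section* is a family $(m_x)$ with $r_em_x=m_{x'}\bmod\alpha_e$.

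For $\lambda\in V$ we set
$$M_x(\lambda)=\{m\in M_x;\ r_em=0\text{ for all }e\text{ from }x\text{ with }(\lambda,\beta_e)>0\}.$$
Here the sheaf belongs to $W'$, while $\lambda$ belongs to $W$. We use the following facts from [BM], [F].

(a) *A section over an upward closed set extends to $I$. Every element of $M_x$ is a component of a section over $I$.*

(b) *The modules $M_x$ and $M_x(\rho)$ are free, of graded ranks $P'_{x,z}(q)$ and $q^{|z|-|x|}P'_{x,z}(q^{-1})$. Here $P'_{x,z}$ is the Kazhdan–Lusztig polynomial of $W'$.*

**Lemma 3.2.** *Let $P'\subset V'$ be a plane and let $\mathfrak p=P'A$.*

*(a) The image of $(M_x)_{\mathfrak p}$ in $\bigoplus_{e:x\to x'}(M_{x'}/\alpha_e)_{\mathfrak p}$ equals the image of the sections of $M_{\mathfrak p}$ over $\{x'\in I;\ x'>_{P'}x\}$.*

*(b) If $e:x\to x'$ satisfies $\alpha_e\in P'$ and $\lambda\perp\beta_e$, then $r_eM_x(\lambda)_{\mathfrak p}\subset(f_e^\lambda M_{x'}(\lambda)/\alpha_e)_{\mathfrak p}$.*

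After localization, only the edges with $\alpha_e\in P'$ impose conditions. So the sheaf splits along the cosets of $W'_{P'}$. At most one element of the coset of $x$ is $>x$ without being $>_{P'}x$; it has the same $P'$-length as $x$ and is not adjacent to $x$. Thus (a) follows from 3.1(a) by descending induction.

The constant sheaf $\mathcal O_c$ on $\{x\le_{P'}c\}$ also has property (a), since dihedral Kazhdan–Lusztig polynomials equal $1$. Taking minimal free covers over $A_{\mathfrak p}$, from the top down, we see that on each coset $M_{\mathfrak p}$ is a direct sum of sheaves $\mathcal O_c$.

For $\mathcal O_c$, the two kernels in (b) are generated by products of labels in $P'$. These labels are all proportional modulo $\alpha_e$. So (b) follows from 1.3(a) and from 1.2(b) applied in $W$.

**Proposition 3.3** ([O]). *(a) The module $M_x(\lambda)$ is free for every $\lambda$.*

*(b) If $e:x\to x'$ and $\lambda\perp\beta_e$, then $r_eM_x(\lambda)\subset f_e^\lambda M_{x'}(\lambda)/\alpha_e$. Equality holds if no other positive root is orthogonal to $\lambda$.*

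*(c) We have $P'_{x,z}=P_{x,z}$.*

We argue by induction on $L=|z|-|x|$, for $\phi$ and $\phi^{-1}$ together. By induction, $f_e^\lambda M_{x'}(\lambda)/\alpha_e$ is a free submodule of full rank of the free $A/\alpha_e$-module $M_{x'}/\alpha_e$. The quotient is killed by a product of labels. Hence:

(d) *Membership in this submodule can be tested at the primes of 3.2 that contain $\alpha_e$.*

So the inclusion in (b) follows from 3.2(b).

Let $\lambda$ move along a line with direction $\rho$ that crosses the root hyperplanes one at a time. This defines a reflection order of $W$. Let $h_x$ be the Hilbert series of $M_x(\lambda)$ multiplied by $(1-q)^{\dim V'}$, evaluated at $0<q<1$. When $\lambda$ crosses $\beta_e^\perp$, the number $h_x$ decreases by at most $q^{k(e)}(1-q)h_{x'}$. At vertices above $x$ this bound is attained, by induction.

By [D2, 3.4], the $R$-polynomial $R_{x,x'}$ of $W$ is the sum of $\prod_eq^{k(e)}(q-1)$ over the decreasing paths from $x$ to $x'$. Therefore
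$$q^LP'_{x,z}(q^{-1})-P'_{x,z}\ \ge\ \sum_{x'>x}R_{x,x'}P_{x',z}=q^LP_{x,z}(q^{-1})-P_{x,z}.$$
Exchanging $W$ and $W'$ gives equality. This proves (c), and shows that all the bounds are attained, which proves (b).

Each $M_x(\lambda)$ is obtained from $M_x$ by repeatedly taking the kernel of a surjection onto a free $A/\alpha_e$-module. This proves (a).

## 4. Sheaves on blocks

**4.1.** A *block* is a set $K=I\cap W_Ux_1$, together with the subspace $U$. Its edges are the edges between its vertices. We call $\lambda$ *generic for $U$* if $\Phi\cap\lambda^\perp=\Phi\cap U$. For such $\lambda$ and an edge $e$ of $K$, the class of $f^\lambda_e$ modulo $\alpha_e$ is independent of $\lambda$ up to a scalar.

A *$K$-sheaf* $F$ consists of finitely generated graded free $A$-modules $F_x$ ($x\in K$) and degree preserving maps
$$r_e:F_x\to f^\lambda_eF_{x'}/\alpha_e\subset F_{x'}/\alpha_e$$
for the edges $e:x\to x'$ of $K$.

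We define $D_x(F)\subset\bigoplus_{e:x\to x'}f_e^\lambda F_{x'}/\alpha_e$ by the following condition. Whenever $P\subset U$ corresponds to $P'$ at $x$, the localization of the element at $\mathfrak p=P'A$ comes from a section of $F_{\mathfrak p}$ over $\{x'\in K;\ x'>_Px\}$. Thus $D_x(F)$ is an additive functor of the part of $F$ above $x$. We call $F$ *saturated* if the image of $F_x$ is $D_x(F)$ for every $x$.

**Proposition 4.2.** *If $\lambda$ is generic for $U$, then $M^\lambda=(M_x(\lambda))_{x\in K}$ is a saturated $K$-sheaf.*

It is a $K$-sheaf by 3.3. For $P$ and $\mathfrak p$ as in 4.1, we have $M^\lambda_{\mathfrak p}=M_{\mathfrak p}$ at all vertices $\ge_Px$. So $M_x(\lambda)$ maps into $D_x(M^\lambda)$, by 3.2(a).

Let $\nu$ move along a short generic segment near $\lambda$, with direction $\rho$, that crosses the hyperplanes of all roots in $U$. This orders the edges of $K$ from $x$. Let $d\in D_x(M^\lambda)$ vanish on the edges preceding $e:x\to x'$, and let $\nu$ be the point of the segment on $\beta_e^\perp$. We show:

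(a) $d_e\in f_e^\nu M_{x'}(\nu)/\alpha_e$.

We use 3.3(d). Suppose first that $\mathfrak p$ is as in 4.1. Then $d$ comes locally from $M_x(\nu)_{\mathfrak p}$, by 3.2(a), and 3.2(b) applies. For any other $\mathfrak p=P'A$ containing $\alpha_e$, no pair of $e$ in $U$ and no edge of $K$ from $x'$ has $W'$-labels in $P'$. In that case $f_e^\nu M_{x'}(\nu)/\alpha_e$ and $f_e^\lambda M_{x'}(\lambda)/\alpha_e$ have the same localization. This proves (a).

By 3.3(b), we can make $d_e=0$ by subtracting the image of an element of $M_x(\nu)$. Repeating this for the successive edges proves the proposition.

**4.3.** For $z\in K$ we define a saturated $K$-sheaf $B^K(z)$ from the top down. Its stalk at $z$ is $A$. Its stalk at $x\ne z$ is the minimal graded free cover of $D_x$. It vanishes at $x$ unless $x\le_Uz$. We show:

(a) *For every $\lambda$ generic for $U$, the sheaf $B^K(z)$ is a direct summand of $M(z)^\lambda$.*

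A morphism between saturated sheaves that is defined above $x$ extends to $x$, because the stalks are free. So the identity at $z$ extends to morphisms in both directions. By minimality, their composite on $B^K(z)$ is an automorphism. This proves (a).

We call a $K$-sheaf *good* if it is a direct summand of some $M(z)^\lambda$ with $\lambda$ generic for $U$. Let $F$ be good and let $\nu\in V$. We define $F_x(\nu)$ as in 3.1, using the edges of $K$. It is a summand of $M(z)_x(\lambda+\varepsilon\nu)$ for small $\varepsilon>0$. Hence:

(b) *The modules $F_x(\nu)$ form a good sheaf on each block in $K$ whose subspace is spanned by $\Phi\cap U\cap\nu^\perp$.*

**4.4.** Right multiplication by the longest elements reverses the edges and preserves their labels. So all of the above has an *opposite* version, in which the maps $r_e$ go from the end of an edge to its start. We write $N=N(x)$ for the opposite version of $M(z)$; it is supported on the vertices $\ge x$. For an opposite sheaf $G$, the module $G_z(\nu)$ is the common kernel of the $r_e$ with $e$ ending at $z$ and $(\nu,\beta_e)>0$.

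Let $F$ be a $K$-sheaf and $G$ an opposite $K$-sheaf. We define $T(F,G)$ to be the set of $(t_x)\in\bigoplus_xF_x\otimes_AG_x$ such that
$$(r_e\otimes1)t_x=(1\otimes r_e)t_{x'}\quad\text{in }(F_{x'}\otimes G_x)/\alpha_e$$
for every edge $e:x\to x'$ of $K$. We set $u_\mu(x)=(\mu,x\rho)$.

**Proposition 4.5.** *Let $F$ and $G$ be summands of $M^\lambda$ and $N^{-\lambda}$. Filter $T(F,G)$ by supports, using the values of $u_\rho$ in one direction or the other. The two associated graded modules are*
$$\bigoplus_{x\in K}F_x(\rho)\otimes G_x\qquad\text{and}\qquad\bigoplus_{x\in K}F_x\otimes G_x(\rho).$$

We first consider $T=T(M,N)$ on $I$. Let $\mu$ be regular, and order $I$ by $u_\mu$, breaking ties arbitrarily. Along an edge $e$, the function $u_\mu$ decreases exactly when $(\mu,\beta_e)>0$. So if $t\in T$ vanishes before $x$, then $t_x\in M_x(\mu)\otimes N_x(-\mu)$. (The modules are free, so this can be checked at primes of height one.) We show:

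(a) *Every element of $M_x(\mu)\otimes N_x(-\mu)$ arises in this way.*

Suppose that $\mu=\rho$. By 3.1(a), an element of $M_x(\rho)$ extends to a section supported on the vertices $\le x$, and an element of $N_x$ extends to a section. Their tensor product is the required $t$.

For general $\mu$ it is then enough to show that the Hilbert series of $\bigoplus_xM_x(\mu)\otimes N_x(-\mu)$ is independent of $\mu$. Let $\mu$ cross $\beta_e^\perp$, where $e:x\to x'$. By 3.3, the graded rank of the term at $x$ changes by $q^{k(e)}(1-q)$ times the product of the graded ranks of $M_{x'}(\mu)$ and $N_x(-\mu)$. The term at $x'$ changes by the opposite amount. This proves (a).

Now take $\mu=\lambda\pm\varepsilon\rho$ and $x\in K$. The function $u_\lambda$ is constant on $K$, and the elements $t$ in (a) vanish wherever $u_\lambda$ is smaller. So they restrict to elements of $T(M^\lambda,N^{-\lambda})$. This proves the proposition for $M^\lambda$ and $N^{-\lambda}$, and hence for their summands.

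## 5. The matrices $R^K$

**5.1.** A block is *stable* if it contains a fixed element $x$ with $\theta_xU=U$. It is then preserved by $\iota$. From now on all blocks are stable, and all sums over vertices run over fixed elements.

An *equivariant structure* on a $K$-sheaf $F$ is a family of degree preserving $\theta'_x$-semilinear maps $\iota:F_x\to F_{\iota x}$ that commute with the $r_e$ and satisfy $\iota^2=1$. Minimal free covers can be chosen equivariantly. So $B^K(z)$ is equivariant for fixed $z$, with $\iota=\theta_z'$ at $z$. The same holds for opposite sheaves.

Let $x$ be fixed and let $E$ be a graded free $A$-module with a $\theta'_x$-semilinear involution. We write $\chi(E)\in\mathbf Z[q]$ for the graded trace on $E/V'E$. The graded trace on $E$ itself is $\chi(E)/\delta_x$, where $\delta_x=\det(1-q\theta'_x)$.

**Proposition 5.2.** *There is a unique matrix $R^K=(R^K_{x,z})$ over $\mathbf Z[q]$, indexed by the fixed elements of $K$ and unitriangular for $\le_U$, such that*
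$$\chi(F_x(\rho))=\sum_zR^K_{x,z}\,\chi(F_z),\tag{a}$$
$$\chi(G_z(\rho))=\sum_x(\delta_z/\delta_x)R^K_{x,z}\,\chi(G_x)\tag{b}$$
*for all good equivariant sheaves $F$ and all good equivariant opposite sheaves $G$. Moreover:*

*(c) $(\delta_z/\delta_x)R^K_{x,z}$ is a polynomial;*

*(d) $R^K_{x,z}(1)=0$ for $x\ne z$.*

Suppose that one of $F,G$ is minimal as in 4.3. By 4.3(a), Proposition 4.5 applies. Since $u_\rho\iota=u_\rho$, both filtrations are stable under $\iota$. Taking the trace on $T(F,G)$ gives
$$\sum_x\delta_x^{-1}\chi(F_x(\rho))\chi(G_x)=\sum_x\delta_x^{-1}\chi(F_x)\chi(G_x(\rho)).$$
The vectors $(\chi(G_x))_x$ of the minimal opposite sheaves form a unitriangular basis. This gives (a), with a matrix of rational functions independent of $F$. Taking $F$ minimal shows that this matrix is polynomial and unitriangular, and gives (b). Taking $G$ minimal in (b) gives (c).

The module $F_x/F_x(\rho)$ is killed by the product of the outgoing labels at $x$. This product does not vanish at the $\theta'_x$-fixed point $\rho'+\theta'_x\rho'$. Hence $\chi(F_x(\rho))$ and $\chi(F_x)$ agree at $q=1$. This gives (d).

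**5.3.** We write $R^K(\phi)$ to indicate the dependence on $\phi$. The matrix $R^K(\mathrm{id})$ is obtained by taking $W'=W$.

Let $K=I$ and $U=V$. Let $G'$ be a complex semisimple group with Weyl group $W'$. By [BM], $M(z)_x$ and $M(z)_x(\rho)$ are the equivariant stalk and costalk, along the double coset of $x$, of the intersection complex of the closure of the double coset of $z$. For fixed $z$, the antiautomorphism $g\mapsto(g^{-1})^{*'}$ of $G'$ makes $M(z)$ equivariant.

By [LV, 3.3 and §7], we have $\chi(M(z)_x)=P^\sigma_{\phi x,\phi z}$. By Verdier duality, $\chi(M(z)_x(\rho))=q^{|z|-|x|}P^\sigma_{\phi x,\phi z}(q^{-1})$. Hence
$$R^I_{x,z}(\phi)=R^\sigma_{\phi x,\phi z},\tag{a}$$
where $R^\sigma$ is the matrix of the bar operator of [LV], normalized by
$$q^{|z|-|x|}P^\sigma_{x,z}(q^{-1})=\sum_{x'}R^\sigma_{x,x'}P^\sigma_{x',z}.\tag{b}$$
Applying (b) twice gives
$$\sum_{x'}q^{|x'|-|x|}R^\sigma_{x,x'}(q^{-1})R^\sigma_{x',z}(q)=0\qquad(x<z).\tag{c}$$

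**5.4.** Let $x<z$ be fixed. Let $U(x,z)$ be the image of $zx^{-1}-1=\theta_z\theta_x-1$. It is spanned by roots and is stable under $\theta_x$ and $\theta_z$. We have $z\in W_Ux$ if and only if $U\supset U(x,z)$. Let $K(x,z)$ be the block through $x$ with subspace $U(x,z)$.

The vector $\rho+x\rho$ is fixed by $\theta_x$ and is positive on the outgoing roots at $x$. Since $(\rho+x\rho,z\rho-x\rho)<0$, it is not orthogonal to $U(x,z)$. Similarly, $\rho-z\rho$ is fixed by $-\theta_z$, is positive on the labels of the edges ending at $z$, and is not orthogonal to $U(x,z)$.

So $U(x,z)^{\theta_x}$ and $U(x,z)^{-\theta_z}$ are nonzero. We call $(x,z)$ *primitive* if both have dimension $1$.

**Proposition 5.5.** *Let $K$ contain the fixed elements $x<z$. Then*
$$R^K_{x,z}=\epsilon\,R^{K(x,z)}_{x,z}+\sum R^{K_1}_{x_0,x_1}R^{K_2}_{x_1,x_2}\cdots R^{K_r}_{x_{r-1},x_r}.$$
*Here $\epsilon=1$ if $(x,z)$ is primitive and $\epsilon=0$ otherwise. The sum runs over a finite family, independent of $\phi$, of chains of fixed elements $x=x_0<\dots<x_r=z$ with $r\ge2$, together with blocks $K_i$.*

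Let $\rho_x$ be the projection of $\rho+x\rho$ to $U$. Let $\nu$ move along a line in $U^{\theta_x}$ with direction $\rho_x$. For a good equivariant $F$, the modules $F_x(\nu)$ are stable under $\iota$, and they decrease from $F_x$ to $F_x(\rho)$.

Let $K_\nu$ be the block through $x$ given by 4.3(b). Since $\theta_{x'}\nu=\nu$ for all $x'\in K_\nu$, the sheaf $F(\nu)$ on $K_\nu$ is equivariant. By 5.2(a), the jump at $\nu$ is
$$\chi(F_x(\nu+\varepsilon\rho_x))-\chi(F_x(\nu))=\sum_{x'>x}R^{K_\nu}_{x,x'}\,\chi(F_{x'}(\nu)).$$
We expand $\chi(F_{x'}(\nu))$ in the same way, along the half line $\nu+t\rho_{x'}$ with $t\le0$, and we continue. This expresses $R^K_{x,z}$ as a sum of products, indexed by data in $W$ only. The terms with a single factor are the $R^{K_\nu}_{x,z}$ with $\nu$ on the first line and $\nu\perp U(x,z)$.

Assume that $\dim U^{\theta_x}\ge2$, and choose the first line generically. It avoids $0$, so each $K_\nu$ has a smaller subspace than $K$. By 5.4, the line meets $U(x,z)^\perp$ exactly once if $\dim U(x,z)^{\theta_x}=1$, and otherwise not at all.

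If $\dim U^{-\theta_z}\ge2$, we can instead argue at $z$, using opposite sheaves, a line in $U^{-\theta_z}$ and 5.2(b). The factors $\delta$ cancel.

We repeat these reductions. Either the term with a single factor disappears, and then $(x,z)$ is not primitive; or we reach a block with $\dim U^{\theta_x}=\dim U^{-\theta_z}=1$. For any block containing $x$ and $z$, the maps $\theta_x$ and $\theta_z$ agree on $U^\perp$. Hence
$$\dim U=\dim U^{\theta_x}+\dim U^{-\theta_z}+\|x\|-\|z\|.\tag{a}$$
In the second case it follows that $U=U(x,z)$ and that $(x,z)$ is primitive. The proposition is proved.

Together with 5.2(d) it gives:

(b) *If $(x,z)$ is primitive, the derivative of $R^K_{x,z}$ at $q=1$ is independent of $K$.*

## 6. Primitive pairs

For $x\le_Uz$ we set $j(x,z)=(|z|-|x|-|z|_U+|x|_U)/2$.

**Lemma 6.1.** *For fixed $x\le_Uz$ in $K$, the polynomial $R^K_{x,z}(\phi)-R^K_{x,z}(\mathrm{id})$ is divisible by $q^{j(x,z)+1}$.*

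Let $F=B^K(z)$ and let $\lambda$ be generic for $U$. We show the following for all $x\le_Uz$ in $K$, fixed or not, by descending induction.

(a) *The lowest degree of $F_x$ is $j(x,z)$. The component of that degree is spanned by one vector $b_x$, with $b_z=1$. For every $U$-cover $e:x\to x'$ in $[x,z]_U$ we have $r_eb_x=c_ef^\lambda_eb_{x'}$ with $c_e>0$.*

By 1.2(c), $\deg f_e^\lambda=j(x,x')$. So $D_x(F)$ vanishes in degrees below $j(x,z)$, and an element of degree $j(x,z)$ has components $c_ef_e^\lambda b_{x'}$ with $c_e\in\mathbf R$.

Consider an interval of $U$-length $2$ in $[x,z]_U$, with vertices $x,a,b,m$. The condition defining $D_x$ gives
$$c_{xa}c_{am}f^\lambda_{xa}f^\lambda_{am}\equiv c_{xb}c_{bm}f^\lambda_{xb}f^\lambda_{bm}\pmod{P'A}.$$
By 2.1, $c_{xa}$ is a positive multiple of $c_{xb}$. The atoms of a Bruhat interval are connected through such intervals. So the $c_e$ for the $U$-covers all vanish or all have the same sign.

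Suppose that they vanish. Let $e$ be an edge of smallest $U$-length with $c_e\ne0$. It has a pair in some plane $P\subset U$. We apply 3.2(b) with a vector that is positive on the side of $\mathbf R\beta_e$ containing only shorter edges. It shows that $c_ef_e^\lambda b_{x'}$ vanishes modulo $P'$. This is impossible, since $f_e^\lambda$ has no factor in $P'$. So the component of degree $j(x,z)$ has dimension at most $1$.

To see that it is nonzero, choose $e:x\to x'$ whose label is an extreme ray of the cone spanned by the labels of the edges from $x$ in $[x,z]_U$. Then $e$ is a $U$-cover. Choose a generic $\nu\perp\beta_e$ that is negative on the other such labels. By 1.2(a), $\nu$ is negative on the labels of the edges from $x'$ in the interval, so $F_{x'}(\nu)=F_{x'}$. By 3.3(b) applied to $\lambda+\varepsilon\nu$, the map $r_e$ sends $F_x$ onto $f_e^\lambda F_{x'}/\alpha_e$. This proves (a).

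Now $\iota$ maps the pairs of $e$ to the pairs of $\iota e$. Modulo $\alpha_{\iota e}$, the element $\theta'_xf_e^\lambda$ is a positive multiple of $(-1)^pf^\lambda_{\iota e}$. Here $p$ is the number of pairs whose $\lambda$-positive member is sent to a $\lambda$-negative edge; it does not depend on $\phi$.

By (a) and descending induction, the sign of the scalar $\iota b_x/b_{\iota x}$ does not depend on $\phi$. So for fixed $x$ the lowest term $\pm q^{j(x,z)}$ of $\chi(F_x)$ does not depend on $\phi$. For $x\ne z$, the module $F_x(\rho)$ vanishes in degrees $\le j(x,z)$. The lemma now follows from 5.2(a) by induction on $|z|-|x|$.

**6.2.** The shortest element $x_1$ of the coset of a stable block is fixed, and $\theta_{x_1}$ induces a diagram automorphism of $\Phi\cap U$. This makes $W_U$ a group as in 0.1. Let $R^{\sigma,U}$ be its matrix $R^\sigma$, transported to the coset. We show:

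(a) $R^K_{x,z}(\mathrm{id})=\pm q^{j(x,z)}R^{\sigma,U}_{x,z}$.

Let $\lambda$ be generic for $U$. Let $g_x$ be the product of the roots $\gamma\in\Phi^+-x\Phi^+$ with $(\lambda,\gamma)>0$. For an edge $e:x\to x'$ of $K$, let $f_e$ be $g_{x'}/g_x$ modulo $\beta_e$. By 1.2(b), $f_e$ is a nonzero scalar multiple of $f_e^\lambda$.

Take the Braden–MacPherson sheaf of $W_U$ with top $z$, with scalars extended to $A$. Shift its stalk at $x$ by $j(x,z)$ and multiply $r_e$ by $f_e$. The $g_x$ are units at the primes of 4.1. So the resulting sheaf is saturated and minimal, and it is isomorphic to $B^K(z)$.

Let $\tilde g_x$ be defined like $g_x$, with $\lambda$ replaced by $\tilde\lambda=-\theta_{x_1}\lambda$. Then $\theta_xg_x=\pm\tilde g_{\iota x}$. The set $Z=\{\gamma\in\Phi;\ (\lambda,\gamma)>0>(\tilde\lambda,\gamma)\}$ is stable under $W_U$. We have $g_x/\tilde g_x=\pm\pi_1/\pi_x$, where $\pi_x$ is the product of the roots in $Z\cap x\Phi^+$. Moreover $\pi_{x'}=s_{\beta_e}\pi_x\equiv\pi_x$ modulo $\beta_e$.

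It follows that $\theta_xf_e=\eta_x\eta_{x'}f_{\iota e}$ for some signs $\eta_x$ with $\eta_z=1$. So the equivariant structure of 5.3 for $W_U$, multiplied by $\eta_x$ at $x$, is an equivariant structure on our sheaf. Now (a) follows from 5.2(a).

**6.3.** Let $(x,z)$ be primitive, let $U=U(x,z)$, and assume that $x<_Uz$. We set $n=\dim U$ and $l=|z|_U-|x|_U$. Since $zx^{-1}$ fixes no nonzero vector in $U$, we have $l\ge n$ and $l\equiv n\pmod 2$. By 5.5(a), $\|x\|-\|z\|=n-2$. We identify the coset with $W_U$, whose longest element we denote by $w_0$. We show:

(a) *One of the following holds:*

*(i) $l=n$;*

*(ii) $W_U$ has type $G_2$;*

*(iii) $l=n+2$, the group $W_U$ has type $B_3$, $B_4$, $D_4$ or $F_4$, and $z$ and $xw_0$ are reflections of maximal length.*

The case $n=1$ is clear. Let $n=2$ and assume that (i) and (ii) fail. Then $W_U$ has type $B_2$ and $x=1$. So $\theta_x$ is a nontrivial automorphism of the Dynkin diagram $B_2$, which is impossible.

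Let $n\ge3$. By 5.4, each orbit of $\theta_x$ on the irreducible components of $\Phi\cap U$ contributes at least $1$ to $\dim U^{\theta_x}$. Two exchanged components of rank $r$ contribute $r$. So $W_U$ is irreducible.

By [S, §3], $\theta_z$ is conjugate to $w_J*$, where $w_J$ is the longest element of a standard parabolic subgroup $W_J$ and $w_J*$ acts as $-1$ on the span of its roots. Then $\dim U^{-\theta_z}$ equals $|J|$ plus the number of two-element orbits of $*$ outside $J$. So there are two possibilities:

- $*=1$ and $z$ is a reflection;
- the type is $D_n$ (including $D_3=A_3$), $*\neq1$, and $z=u^{-1}u^*$ has length at most $2n-2$.

The same applies to $xw_0$ and the diagram automorphism $-w_0*$. This excludes $E_6$ and $A_n$ with $n\ge4$.

We have $l=|z|_U+|xw_0|_U-|w_0|_U$. The maximal length of a reflection is $4n-5$, $4n-7$, $15$, $33$, $57$ in types $B_n$, $D_n$, $F_4$, $E_7$, $E_8$. The corresponding lengths of $w_0$ are $n^2$, $n(n-1)$, $24$, $63$, $120$. So $l\ge n+2$ holds only in case (iii). This proves (a).

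In case (iii) we call the pair $(x,z)$ *exceptional*.

**Lemma 6.4.** *If $(x,z)$ is exceptional, then $R^\sigma_{x,z}$ is divisible by $(q-1)^2$.*

By 5.5(b) and 6.2(a) we may assume that $W=W_U$. Then $*=1$ and $w_0=-1$. Let $s$ be a simple reflection with $|szs|=|z|-2$. The formulas of [LV, 0.2] give
$$R^\sigma_{x,z}=\begin{cases}R^\sigma_{sxs,szs}&\text{if }|sxs|=|x|-2,\\ (q^2-1)R^\sigma_{x,szs}+q^2R^\sigma_{sxs,szs}&\text{if }|sxs|=|x|+2.\end{cases}$$
If $sx=xs$, then $R^\sigma_{x,z}$ is a $\mathbf Z[q,q^{-1}]$-linear combination of $R^\sigma_{x,szs}$ and $R^\sigma_{sx,szs}$.

Assume first that $x=zw_0$. Then the second formula applies. We have $|szs|-|sxs|=n-2$, and $w_0$ is not a product of fewer than $n$ reflections. So $sxs\not\le szs$, and the lemma follows from 5.2(d).

Otherwise $W$ has type $F_4$. We write $1,2,3,4$ for the simple reflections. Using the symmetry of the Coxeter graph, we may assume that $x$ is the longest element of $\langle2,3,4\rangle$ and that $z=4z'4$. We have reduced expressions
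$$z'=323\cdot1234321\cdot323,\qquad 4x=x4=323\cdot24\cdot323.$$
The letter $4$ occurs only once in $z'$, so $x\not\le z'$. Moreover
$$R^\sigma_{4x,z'}=R^\sigma_{24,\,1234321}=(q^2-1)R^\sigma_{24,\,23432}.$$
The lemma follows again from 5.2(d).

## 7. Proof of Theorem 0.3

**7.1.** We show:

(a) *For every $\phi$, every stable block $K$ and all fixed $x<z$ in $K$, the polynomial $\Delta=R^K_{x,z}(\phi)-R^K_{x,z}(\mathrm{id})$ is zero.*

We use induction on $L=|z|-|x|$, for all $\phi$ at once. By the induction hypothesis, the products in 5.5 do not depend on $\phi$. So $\Delta=0$ if $(x,z)$ is not primitive.

Assume that $(x,z)$ is primitive. By 5.5, $\Delta$ is the same for all blocks. In particular, it can be computed in $I$ or in $K(x,z)$. Let $U=U(x,z)$. If $x\not<_Uz$, then $\Delta=0$. So we may assume that we are in the situation of 6.3.

Computing in $I$ and using 5.3(c) and the induction hypothesis, we get $q^L\Delta(q^{-1})=-\Delta(q)$. In particular $\Delta(1)=0$. By 1.4(a),
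$$\delta_z/\delta_x=\big((1-q)/(1+q)\big)^{n-2}$$
both for $\phi$ and for $\mathrm{id}$. So for $n\ge2$, 5.2(c) shows that $(1+q)^{n-2}$ divides $\Delta$.

Computing in $K(x,z)$ and using 6.1, we get $\Delta=q^{j(x,z)+1}E$ for a polynomial $E$. Thus:

(b) *$q^{l-2}E(q^{-1})=-E(q)$, so that $\deg E\le l-2$. If $n\ge2$, then $E$ is divisible by $(1-q)(1+q)^{n-2}$.*

**7.2.** In case 6.3(a)(i), statement 7.1(b) forces $E=0$, by degrees.

In case (ii), $W_U$ is a direct factor of $W$, so $[x,z]$ is a Bruhat interval of a dihedral group. By 3.3(c), all its Kazhdan–Lusztig polynomials equal $1$, in $W$ and in $W'$. The involution acts trivially on the stalks in degree $0$, so all its polynomials $P^\sigma$ equal $1$ as well. Hence $\Delta=0$.

So for the given $L$ and for every $\phi$, statement 7.1(a) holds whenever $(x,z)$ is not exceptional.

**7.3.** Let $(x,z)$ be exceptional. If $(\phi x,\phi z)$ is not exceptional in $W'$, we apply 7.2 to $\phi^{-1}$. It gives $R^\sigma_{x,z}=R^\sigma_{\phi x,\phi z}$, that is, $\Delta=0$.

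Suppose that $(\phi x,\phi z)$ is also exceptional. By 6.4, applied in $W$ and in $W'$, the polynomial $\Delta=R^\sigma_{\phi x,\phi z}-R^\sigma_{x,z}$ is divisible by $(q-1)^2$. Since $l=n+2$, statement 7.1(b) gives $E=c(1-q)(1+q)^{n-1}$ for a constant $c$. Hence $c=0$. This proves 7.1(a).

**7.4.** Taking $K=I$, we obtain $R^\sigma_{x,z}=R^\sigma_{\phi x,\phi z}$ for all fixed $x\le z$ in $I$. The polynomials $P^\sigma_{x,w}$ are determined by these through 5.3(b), the equality $P^\sigma_{w,w}=1$, and the bound $\deg P^\sigma_{x,w}<(|w|-|x|)/2$ for $x<w$. Therefore $P^\sigma_{y,w}=P^\sigma_{y',w'}$. Theorem 0.3 is proved.

## References

[AH] N. Abdallah and A. Hultman, *Combinatorial invariance of Kazhdan–Lusztig–Vogan polynomials for fixed point free involutions*, J. Algebraic Combin. 47 (2018); arXiv:1612.07133.

[ALTV] J. Adams, M. van Leeuwen, P. Trapa and D. A. Vogan, *Unitary representations of real reductive groups*, Astérisque 417 (2020).

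[B] T. Braden, *Hyperbolic localization of intersection cohomology*, Transform. Groups 8 (2003).

[BM] T. Braden and R. MacPherson, *From moment graphs to intersection cohomology*, Math. Ann. 321 (2001).

[BCM] F. Brenti, F. Caselli and M. Marietti, *Special matchings and Kazhdan–Lusztig polynomials*, Adv. Math. 202 (2006).

[D1] M. Dyer, *On the "Bruhat graph" of a Coxeter system*, Compositio Math. 78 (1991).

[D2] M. Dyer, *Hecke algebras and shellings of Bruhat intervals*, Compositio Math. 89 (1993).

[F] P. Fiebig, *The combinatorics of Coxeter categories*, Trans. Amer. Math. Soc. 360 (2008).

[H] A. Hultman, *Fixed points of involutive automorphisms of the Bruhat order*, Adv. Math. 195 (2005).

[L1] G. Lusztig, *A bar operator for involutions in a Coxeter group*, Bull. Inst. Math. Acad. Sinica (N.S.) 7 (2012).

[L2] G. Lusztig, *Hecke modules based on involutions in extended Weyl groups*, arXiv preprint (2017).

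[LV] G. Lusztig and D. A. Vogan, *Hecke algebras and involutions in Weyl groups*, Bull. Inst. Math. Acad. Sinica (N.S.) 7 (2012); arXiv:1109.4606.

[O] OpenAI, *Combinatorial invariance of Kazhdan–Lusztig polynomials*, preprint (September 2026), github.com/openai/math.

[S] T. A. Springer, *Some results on algebraic groups with involutions*, Adv. Stud. Pure Math. 6 (1985).
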